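\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cay}{Cay}

\newcommand{\C}{\mathrm{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathcal{T}}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title{There are countably infinite B-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A group $G$ is a \emph{B-group} if every primitive permutation group containing the regular representation of $G$ is $2$-transitive. In 1987, Cameron and Johnson left open whether a countably infinite B-group exists. We show that $\C_{p^\infty}\rtimes\C_4$, with a generator of $\C_4$ acting by inversion, is a B-group for every odd prime $p$. We also show that the infinite dicyclic group $\ZZ\rtimes\C_4$ is not a B-group.
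\end{abstract}

\maketitle

\section{Introduction}

Our graphs are simple and undirected, and both groups and graphs may be infinite. Given a group $G$, we write $G_R$ for its right-regular representation. If $S$ is an inverse-closed subset of $G-\{1\}$, then the \emph{Cayley graph} $\Cay(G,S)$ has the elements of $G$ as vertices, with $u$ adjacent to $v$ when $vu^{-1}\in S$. These are exactly the graphs on $G$ that are preserved by $G_R$. A transitive permutation group is \emph{primitive} if it preserves no equivalence relation other than equality and the universal relation.

\begin{defn}[{\cite[Chapter IV]{Wielandt}, \cite{CJ}}]
A group $G$ is a \emph{B-group} (Burnside group) if every primitive subgroup of $\Sym(G)$ that contains $G_R$ is $2$-transitive.
\end{defn}

Finite B-groups are plentiful. By theorems of Burnside, Schur, Wielandt and Scott, they include the cyclic groups of composite order, the dihedral groups and the dicyclic groups (see \cite[Chapter IV]{Wielandt}). Moreover, for almost all $n$, every group of order $n$ is a B-group~\cite{CNT}.

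Previous results on infinite groups point the other way. Extending a result of G.~Higman, Cameron and Johnson~\cite{CJ} considered the countable groups that cannot be covered by a finite set together with finitely many translates of sets $\{x\mid x^2=g\}$ with $g\neq 1$. They proved that each of these groups has the countable random graph as a Cayley graph, and hence is not a B-group. They left open whether any countably infinite B-group exists (see also \cite{CameronRandom,CameronCayley}), and we know of no example found since. The standard example of a group that escapes their theorem is the infinite dicyclic group.

In Section~\ref{sec:prelim}, we collect our tools. The main one comes from the study of colour-preserving automorphisms of finite Cayley graphs. Hujdurovi\'c, Kutnar, Morris and Morris~\cite{HKMM} observed that, under suitable conditions, if all connection elements outside a subgroup square to the same involution, then multiplying a single coset by that involution is a graph automorphism. Morgan, Morris and Verret~\cite{MMV} used this to construct Cayley graphs with unexpected automorphisms on every finite simple group having an element of order four. We use it as an obstruction, by choosing a group for which \emph{every} Cayley graph has such an automorphism.

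In Section~\ref{sec:dicyclic}, we show that the infinite dicyclic group is not a B-group, so failing the condition of Cameron and Johnson is not enough. Sections~\ref{sec:twists} and~\ref{sec:two} contain the proof of our main result, in which $\C_{p^\infty}$ denotes the group of complex roots of unity of $p$-power order.

\begin{thm}\label{thm:main}
Let $p$ be an odd prime and let $G=\C_{p^\infty}\rtimes\langle b\rangle$, where $b$ has order four and inverts every element of $\C_{p^\infty}$. Then $G$ is a B-group.
\end{thm}

In particular, there are infinitely many pairwise non-isomorphic countably infinite B-groups.

To prove Theorem~\ref{thm:main}, we show that in a primitive group preserving a non-trivial Cayley graph on $G$, the conjugates of $b^2$ would have to generate an elementary abelian $2$-group. The only substantial result we quote is the Jordan--Wielandt theorem.

\section{Preliminaries}\label{sec:prelim}

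Permutations act on the right, and $x^H$ is the orbit of $x$ under $H$. We start with the version that we need of the construction behind \cite[Proposition 2.5]{HKMM} and the non-CCA triples of~\cite{MMV}. For a subgroup $E$ of a group $G$ and for $z\in E$, let $z_E$ be the permutation of $G$ that maps $g$ to $zg$ if $g\in E$, and fixes $g$ otherwise.

\begin{prop}\label{prop:twist}
Let $E$ be an abelian subgroup of $G$ and let $z\in E$. If $z(S-E)=S-E$, then $z_E$ is an automorphism of $\Cay(G,S)$.
\end{prop}
\begin{proof}
If $u,v\in E$, then $(zv)(zu)^{-1}=vu^{-1}$. If $v\in E$ and $u\notin E$, then $vu^{-1}\notin E$, so $zvu^{-1}\in S$ if and only if $vu^{-1}\in S$. If $u,v\notin E$, then both are fixed.
\end{proof}

\begin{rem}\label{rem:square}
Suppose that $\tau\in E$ is an involution and that $t^2=\tau$ for every $t\in S-E$. Then $\tau t=t^{-1}$ for every such $t$, and so $\tau(S-E)=S-E$.
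\end{rem}

Given a graph, we set $\gamma(u,v)=1$ if the vertices $u$ and $v$ are adjacent, and $\gamma(u,v)=0$ otherwise. For a set $C$ of vertices, we set
$$W(C)=\{w\mid \gamma(w,u)\neq\gamma(w,v)\text{ for some }u,v\in C\}.$$
Note that $W(C)\subseteq W(C')$ if $C\subseteq C'$, and that an automorphism preserving $C$ also preserves $W(C)$.

\begin{thm}[{Jordan--Wielandt, see \cite[Section 3.3]{DM}}]\label{thm:JW}
If a primitive group on an infinite set contains a non-identity element moving only finitely many points, then it contains the finitary alternating group. In particular, it is $2$-transitive.
\end{thm}

We end this section with two lemmas. The first is a character argument in the tradition of Burnside.

\begin{lem}\label{lem:fourier}
Let $p$ be an odd prime, let $P\cong\C_{p^\infty}$ and let $f:P\to\mathbb{C}$ be a function that is not invariant under translation by any non-identity element. If $u_1,u_2,v_1,v_2\in P$ and
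$$f(u_1m)+f(u_2m)=f(v_1m)+f(v_2m)\quad\text{for all }m\in P,$$
then $u_1\in\{v_1,v_2\}$.
\end{lem}
\begin{proof}
Let $z\in P$ have order $p$ and choose $m_0$ with $f(zm_0)\neq f(m_0)$. Let $Q$ be the finite cyclic $p$-group generated by $z,m_0,u_1,u_2,v_1,v_2$, and write the restriction of $f$ to $Q$ as a linear combination of irreducible characters of $Q$. Some character $\chi$ with $\chi(z)\neq1$ has a non-zero coefficient. This character is faithful, because every non-trivial subgroup of $Q$ contains $z$. Comparing the coefficients of $\chi$ in the hypothesis gives
$$\chi(u_1)+\chi(u_2)=\chi(v_1)+\chi(v_2).$$
Call this number $s$. As $|Q|$ is odd, $s\neq0$. Two complex numbers of modulus one with sum $s$ have product $s/\bar s$, so they are determined by $s$ up to order. Hence $\chi(u_1)\in\{\chi(v_1),\chi(v_2)\}$, and the result follows.
\end{proof}

The second uses successive normal closures, as in Wielandt's theory of subnormal subgroups.

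\begin{lem}\label{lem:closure}
Let $H=\langle K,K'\rangle$ act transitively on a set $O$, where $K$ is a finite subgroup. Let $N_1$ be the normal closure of the subgroup $K'$ in $H$, and let $N_2$ be the normal closure of $K'$ in $N_1$. If $K$ fixes a point of $O$ and $K'$ fixes an $N_2$-orbit pointwise, then $|O|=1$.
\end{lem}
\begin{proof}
Since $H=KN_1$ and $K$ fixes a point, $N_1$ is transitive. The conjugates of $K'$ under $K$ generate $N_1$, so $N_1$ is the product of its normal subgroups $N_2^k$ for $k\in K$. Let $I$ be a subset of $K$ of smallest size such that $\prod_{k\in I}N_2^k$ is transitive. If $I$ is empty, then $|O|=1$.

Suppose that $I$ is non-empty. After conjugating by an element of $K$, we may assume that $1\in I$. Let $J=\prod_{k\in I-\{1\}}N_2^k$, and let $x^{N_2}$ be an orbit fixed pointwise by $K'$. Since $J$ is normal in $N_1$, the group $N_1$ permutes the $J$-orbits. Since $O=x^{N_2J}$, every $J$-orbit meets $x^{N_2}$ and is therefore preserved by $K'$. The kernel of the action of $N_1$ on the $J$-orbits thus contains $K'$, and hence contains $N_2$. It follows that $J$ is transitive, contrary to the choice of $I$.
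\end{proof}

\section{The infinite dicyclic group is not a B-group}\label{sec:dicyclic}

The graph in the next proof is an infinite relative of the two-graphs that Cameron~\cite{CameronTrees} defined on the leaves of a tree. This section is not used in the proof of Theorem~\ref{thm:main}.

\begin{thm}\label{thm:dicyclic}
The group $G=\langle a,b\mid b^4=1,\ b^{-1}ab=a^{-1}\rangle$ has a Cayley graph whose automorphism group is primitive of rank three. In particular, $G$ is not a B-group.
\end{thm}
\begin{proof}
Let $G_0=G$ and, for $i\geq1$, let $G_i=\langle a^{3^{i-1}}\rangle$. Let $\Theta$ be the tree whose vertices are the cosets $G_ig$, with $G_ig$ joined to $G_{i+1}g$. Write $d$ for its distance function and $o$ for the vertex $G_0$. Since $|G_0:G_1|=4$ and $|G_i:G_{i+1}|=3$ for $i\geq1$, this tree is $4$-regular. The subgroups $G_i$ have trivial intersection, so we may identify $g\in G$ with the end of the ray $(G_ig)_{i\geq0}$.

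Let $\varepsilon:G\to\ZZ/2\ZZ$ be the homomorphism with $\varepsilon(a)=1$ and $\varepsilon(b)=0$. It is non-trivial on each $G_i$, so every non-empty open set of ends contains elements of $G$ with each value of $\varepsilon$. For a vertex $r$ of $\Theta$ and distinct ends $u$ and $v$, let $d_r(u,v)$ be the distance from $r$ to the line joining $u$ and $v$. Define a graph $\Gamma$ on $G$ by making distinct elements $u$ and $v$ adjacent when
$$d_o(u,v)+\varepsilon(u)+\varepsilon(v)\equiv1\pmod 2.$$
Since $d_o(u,v)$ is the largest $i$ with $vu^{-1}\in G_i$, this is a Cayley graph on $G$.

We next describe $\Gamma$ from other vertices of $\Theta$. Call $r$ \emph{even} if $d(o,r)$ is even. For such a vertex and an end $u$, let $\beta_r(u)=\frac12(d(r,x)-d(o,x))$, where $x$ is far enough along a ray to $u$. This is a locally constant, integer-valued function of $u$. For $x$ and $y$ far enough along rays to $u$ and $v$, we have $2d_r(u,v)=d(r,x)+d(r,y)-d(x,y)$. Hence $d_r(u,v)=d_o(u,v)+\beta_r(u)+\beta_r(v)$. Setting $\varepsilon_r=\varepsilon+\beta_r\bmod 2$, we see that $u$ and $v$ are adjacent if and only if
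\begin{equation}\label{eq:root}
d_r(u,v)+\varepsilon_r(u)+\varepsilon_r(v)\equiv1\pmod 2.
\end{equation}

Fix even vertices $r$ and $r'$, and $\delta\in\ZZ/2\ZZ$. Call a bijection $\varphi$ between two subsets of $G$ \emph{admissible} if $\varepsilon_{r'}(u^\varphi)=\varepsilon_r(u)+\delta$ for all $u$ in its domain, and $d_{r'}(u^\varphi,v^\varphi)=d_r(u,v)$ for all distinct $u,v$ in its domain. We claim that an admissible map $\varphi$ with finite domain extends to an admissible permutation of $G$.

The condition on distances means that $\varphi$ induces an isomorphism from the union of the rays joining $r$ to its domain onto the union of the rays joining $r'$ to its image. As $\Theta$ is $4$-regular, this extends to an automorphism $\theta$ of $\Theta$ with $r^\theta=r'$. Let $u\in G$ lie outside the domain. Every end $u'$ sufficiently close to $u^\theta$ lies outside the image and satisfies $d_{r'}(u',v^\varphi)=d_r(u,v)$ for all $v$ in the domain. Since $\beta_{r'}$ is locally constant, we may choose such a $u'$ in $G$ with $\varepsilon_{r'}(u')=\varepsilon_r(u)+\delta$. Thus $u$ can be added to the domain. In the same way, any element can be added to the image, and the claim follows by going back and forth. By~\eqref{eq:root}, an admissible permutation is an automorphism of $\Gamma$.

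Now let $(u,v)$ and $(u',v')$ be ordered pairs of distinct elements of $G$ that are both edges or both non-edges. Choose an even vertex $r$ on the line joining $u$ and $v$, and an even vertex $r'$ on the line joining $u'$ and $v'$. By~\eqref{eq:root}, the map $u\mapsto u'$, $v\mapsto v'$ is admissible for a suitable $\delta$. Hence $\Aut(\Gamma)$ is transitive on ordered edges and on ordered non-edges.

Finally, $1,ab,b^2$ is an induced path in $\Gamma$, and $1,a,a^2$ is an induced path in its complement. So $\Aut(\Gamma)$ has rank three, and neither ``equal or adjacent'' nor ``equal or non-adjacent'' is an equivalence relation. Therefore $\Aut(\Gamma)$ is primitive.
\end{proof}

\section{Twists in a primitive Cayley graph}\label{sec:twists}

For the rest of the paper, $p$ and $G$ are as in Theorem~\ref{thm:main}. Let $\tau=b^2$ and let $M=\C_{p^\infty}\times\langle\tau\rangle$. Then $\tau$ is central, $M$ is abelian of index two, and every element of $Mb$ has square $\tau$. Moreover, every proper subgroup of $M$ containing $\tau$ is finite. We write $g_R$ for right multiplication by $g$.

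Suppose, for a contradiction, that $G_R$ is contained in a primitive group $X\leq\Sym(G)$ that is not $2$-transitive. Since $\tau_R$ interchanges $1$ and $\tau$, the $X$-orbit of $(1,\tau)$ is a symmetric relation. It defines a Cayley graph
$$\Gamma=\Cay(G,S)$$
that is neither complete nor edgeless. The group $Y=\Aut(\Gamma)$ contains $X$, so it is primitive, and it is not $2$-transitive. We keep this assumption and notation until the end of the proof.

By primitivity, $\Gamma$ and its complement are connected. Hence $T=S-M$ is a non-empty proper subset of $Mb$. Let
$$Z=\{z\in M\mid zT=T\}.$$
This is a proper subgroup of $M$, and it contains $\tau$ by Remark~\ref{rem:square}. Thus $Z$ is finite, say of order $n$. By Proposition~\ref{prop:twist}, $K_0=\{z_M\mid z\in Z\}$ is a subgroup of $Y$. Let $L_0$ be its conjugate under $b_R$. Then $L_0$ fixes $M$ pointwise and acts on $Mb$ as left multiplication by $Z$.

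\begin{defn}
A \emph{twist} is a tuple of the form
$$(A,B,K,L,\sigma)=(M^y,(Mb)^y,K_0^y,L_0^y,\tau_R^y)\quad\text{with }y\in Y.$$
Its \emph{sides} are $A$ and $B$. Its \emph{cells} are the orbits of $K$ on $A$ and the orbits of $L$ on $B$. Its \emph{pairs} are the orbits of $\langle\sigma\rangle$.
\end{defn}

\begin{rem}\label{rem:swap}
Replacing $y$ by $b_Ry$ shows that if $(A,B,K,L,\sigma)$ is a twist, then so is $(B,A,L,K,\sigma)$. We may therefore name the two sides of a twist in either order.
\end{rem}

\begin{lem}\label{lem:twists}
Every twist $(A,B,K,L,\sigma)$ has the following properties.
\begin{enumerate}[\rm(i)]
\item The group $K$ is finite and its set of fixed points is $B$. Every cell has size $n$ and is a union of pairs.
\item If $C\subseteq A$ is a cell (respectively, a pair), then $W(C)$ is contained in $A$ and is a union of cells (respectively, pairs).
\item If $u_1,u_2,v_1,v_2\in A$ and
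$$\gamma(w,u_1)+\gamma(w,u_2)=\gamma(w,v_1)+\gamma(w,v_2)\quad\text{for all }w\in B,$$
then the cell containing $u_1$ also contains $v_1$ or $v_2$.
\item Let $U\subseteq A$ be a non-empty union of pairs. If $W(e)\subseteq U$ for every pair $e\subseteq U$, then $U=A$.
\end{enumerate}
\end{lem}
\begin{proof}
We may assume that the twist is $(M,Mb,K_0,L_0,\tau_R)$. The cells are then the cosets of $Z$ and the pairs are the cosets of $\langle\tau\rangle$, so (i) is clear.

A vertex of $B$ is fixed by $K$, so it is adjacent to all or none of the vertices of a cell in $A$. This gives $W(C)\subseteq A$ in (ii). Moreover, $W(C)$ is preserved by $K$ if $C$ is a cell, and by $\sigma$ if $C$ is a pair.

For (iii), define $f:M\to\{0,1\}$ by setting $f(m)=1$ if and only if $mb\in T$. By the definition of $Z$, this induces a function on $M/Z\cong\C_{p^\infty}$ that is not invariant under any non-identity translation. If $u\in M$ and $w=(mb)^{-1}$, then $\gamma(w,u)=f(um)$. Hence (iii) follows from Lemma~\ref{lem:fourier}.

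For (iv), let $R$ be the set of $g\in G$ such that exactly one of $g$ and $\tau g$ lies in $S$. Since $\tau T=T$, we have $R\subseteq M$. Also, $W(\{u,\tau u\})=Ru$ for every $u\in M$. Hence $U$ is closed under multiplication by $\tau$ and by the elements of $R$. These elements have finite order, so $U$ is a union of cosets of $E=\langle R,\tau\rangle$. It remains to show that $E=M$. If not, then $E$ is finite. Since $R\subseteq E$, we have $\tau(S-E)=S-E$, so $\tau_E\in Y$ by Proposition~\ref{prop:twist}. This is a non-identity element moving finitely many points, and Theorem~\ref{thm:JW} implies that $Y$ is $2$-transitive, a contradiction.
\end{proof}

\section{Comparing two twists}\label{sec:two}

In this section we show that the involution of one twist either preserves or interchanges the sides of any other, and we deduce Theorem~\ref{thm:main}. Let
$$\TT=(A,B,K,L,\sigma)\quad\text{and}\quad\TT'=(A',B',K',L',\sigma')$$
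be arbitrary twists, and let $H=\langle K,K'\rangle$. Note that $H$ fixes $B\cap B'$ pointwise.

\subsection{Compatible twists}

The following lemma is where we use the fact that all cells have the same finite size.

\begin{lem}\label{lem:cell}
Let $C\subseteq B'$ be a cell of $\TT'$. Suppose that $w^H\subseteq A$ for every $w\in A\cap(C\cup W(C))$. Then $x^K\subseteq B'$ for every $x\in C$.
\end{lem}
\begin{proof}
Suppose that $x\in C$ and that $x^K$ contains a vertex $u\in A'$. Then $x$ is moved by $K$, so $x\in A$ and $x^K$ is a cell of $\TT$ meeting both $A'$ and $B'$. The cells $C$ and $u^{K'}$ of $\TT'$ each lie in one side of $\TT'$, so neither is equal to $x^K$. As all three have size $n$, neither is contained in $x^K$. We may thus choose $v\in C$ and $h\in H$ such that
\begin{equation}\label{eq:choice}
v\notin x^K\quad\text{and}\quad x^h\notin x^K.
\end{equation}

Let $\eta(w)=\gamma(w,x)-\gamma(w,v)$. This function vanishes outside $W(C)$, which is contained in $B'$ by Lemma~\ref{lem:twists}(ii). We claim that $\eta(w^{h^{-1}})=\eta(w)$ for every $w\in B$. If $w\in B\cap B'$, this holds because $h$ fixes $w$. Let $w\in B\cap A'$. By hypothesis, an $H$-orbit that meets $W(C)$ is either contained in $A$ or a single vertex of $B\cap B'$. Hence $w^H$ does not meet $W(C)$, and both values are zero. This proves the claim. Since $\eta(w^{h^{-1}})=\gamma(w,x^h)-\gamma(w,v^h)$, we obtain
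\begin{equation}\label{eq:four}
\gamma(w,x)+\gamma(w,v^h)=\gamma(w,x^h)+\gamma(w,v)\quad\text{for all }w\in B.
\end{equation}

By hypothesis, $x^h\in A$. If $v\in A$, then also $v^h\in A$, and Lemma~\ref{lem:twists}(iii) shows that $x^K$ contains $x^h$ or $v$, contradicting~\eqref{eq:choice}. If $v\in B$, then $v^h=v$, and~\eqref{eq:four} becomes $\gamma(w,x)=\gamma(w,x^h)$. Applying Lemma~\ref{lem:twists}(iii) with $u_1=u_2=x$ and $v_1=v_2=x^h$ gives $x^h\in x^K$, again contradicting~\eqref{eq:choice}.
\end{proof}

\begin{defn}
Two twists are \emph{compatible} if every cell of either one lies in a side of the other.
\end{defn}

Thus $\TT$ and $\TT'$ are compatible if and only if $K$ and $L$ preserve $A'$, and $K'$ and $L'$ preserve $A$. This does not depend on the order in which the sides are named.

\begin{lem}\label{lem:compatible}
If $K$ preserves $B'$, then $\TT$ and $\TT'$ are compatible.
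\end{lem}
\begin{proof}
We first record an implication valid for any two twists. If $K'$ preserves the sides of $\TT$, then so does $H$. Lemma~\ref{lem:cell} then applies to every cell in $B'$, and shows that $K$ preserves the sides of $\TT'$.

Now assume that $K$ preserves the sides of $\TT'$. By this implication with the twists interchanged, $K'$ preserves the sides of $\TT$. By Remark~\ref{rem:swap}, so does $L'$. Applying the implication once more, with the sides of $\TT$ interchanged, shows that $L$ preserves the sides of $\TT'$.
\end{proof}

\subsection{A cell or a pair lying in one side}

We now show that a single cell, and then a single pair, suffices to detect compatibility. Let $N_0=H$ and, for $i\in\{0,1\}$, let $N_{i+1}$ be the normal closure of $K'$ in $N_i$. For $i\in\{0,1,2\}$, set
$$D_i=\{x\in G\mid x^{N_i}\subseteq B'\},$$
so that $D_0\subseteq D_1\subseteq D_2\subseteq B'$.

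\begin{lem}\label{lem:D}
The following hold.
\begin{enumerate}[\rm(i)]
\item $D_0=\{x\in G\mid x^K\subseteq B'\}$. In particular, $B\cap B'\subseteq D_0$.
\item If $i\in\{0,1\}$ and $C\subseteq D_i$ is a cell or a pair of $\TT'$, then $W(C)\subseteq D_{i+1}$.
\item If $w\in A\cap D_2$, then $w^H\subseteq A$.
\end{enumerate}
\end{lem}
\begin{proof}
If $x^K\subseteq B'$, then $K'$ fixes $x^K$ pointwise, so $x^H=x^K$. This gives (i).

The set $D_i$ is preserved by $N_i$ and fixed pointwise by $K'$, so it is fixed pointwise by $N_{i+1}$. In (ii), the group $N_{i+1}$ therefore preserves $C$, and hence $W(C)$. Since $W(C)\subseteq B'$ by Lemma~\ref{lem:twists}(ii), we have $W(C)\subseteq D_{i+1}$.

In (iii), the orbit $w^H$ has more than one point because $K$ moves $w$, and $K'$ fixes $w^{N_2}$ pointwise. By Lemma~\ref{lem:closure}, $K$ has no fixed point in $w^H$. This means that $w^H\subseteq A$.
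\end{proof}

\begin{prop}\label{prop:onecell}
If some cell of $\TT'$ lies in a side of $\TT$, then $\TT$ and $\TT'$ are compatible.
\end{prop}
\begin{proof}
By Remark~\ref{rem:swap}, we may assume that this cell lies in $B\cap B'$. Let $U$ be the union of the cells of $\TT'$ contained in $D_0$. By Lemma~\ref{lem:D}(i), $U$ is non-empty.

Let $C_0\subseteq U$ and $C\subseteq W(C_0)$ be cells of $\TT'$. Two applications of Lemma~\ref{lem:D}(ii) give $C\subseteq D_1$ and $W(C)\subseteq D_2$. By Lemma~\ref{lem:D}(iii), the cell $C$ satisfies the hypothesis of Lemma~\ref{lem:cell}. Hence $C\subseteq D_0$ by Lemma~\ref{lem:D}(i). Since $W(C_0)$ is a union of cells of $\TT'$, we have shown that $W(C_0)\subseteq U$.

Every pair of $\TT'$ in $U$ lies in such a cell $C_0$, so Lemma~\ref{lem:twists}(iv), applied to the side $B'$, gives $U=B'$. Thus $K$ preserves $B'$, and Lemma~\ref{lem:compatible} applies.
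\end{proof}

\begin{prop}\label{prop:onepair}
If some pair of $\TT'$ lies in a side of $\TT$, then $\TT$ and $\TT'$ are compatible.
\end{prop}
\begin{proof}
We may assume that this pair lies in $B\cap B'$. Suppose first that there is a vertex $x\in D_1-D_0$. By Lemma~\ref{lem:D}(i), $x\in A$ and $x^K$ contains a vertex $u\in A'$. By Lemma~\ref{lem:D}(iii), $u^{K'}\subseteq x^H\subseteq A$. As $u^{K'}$ is a cell of $\TT'$, the twists are compatible by Proposition~\ref{prop:onecell}.

We may thus assume that $D_1=D_0$. Let $U$ be the union of the pairs of $\TT'$ contained in $D_0$, which is non-empty by Lemma~\ref{lem:D}(i). If $e\subseteq U$ is a pair of $\TT'$, then $W(e)$ is a union of pairs of $\TT'$, and it is contained in $D_1=D_0$ by Lemma~\ref{lem:D}(ii). Hence $W(e)\subseteq U$. By Lemma~\ref{lem:twists}(iv), $U=B'$, so $K$ preserves $B'$ and Lemma~\ref{lem:compatible} applies.
\end{proof}

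\subsection{Proof of Theorem~\ref{thm:main}}

If $\TT$ and $\TT'$ are compatible, then every pair of $\TT'$ lies in a side of $\TT$, so $\sigma'$ preserves $A$ and $B$. If they are not, then Proposition~\ref{prop:onepair} shows that every pair of $\TT'$ meets both sides of $\TT$, so $\sigma'$ interchanges $A$ and $B$.

Let $V=\langle\tau_R^y\mid y\in Y\rangle$. By the previous paragraph, $V$ permutes the two sides of each twist. Hence, for $v\in V$, the element $v^2$ preserves every side of every twist. The relation ``lie on the same side of every twist'' is a $Y$-invariant equivalence relation on $G$, and it is not universal. Since $Y$ is primitive, it is equality. It follows that $v^2=1$ for every $v\in V$, so $V$ is an elementary abelian $2$-group. As a non-trivial normal subgroup of a primitive group, $V$ is transitive.

Let $g\in G_R$ have order $p$, let $x$ be a vertex, and choose $v\in V$ with $x^v=x^g$. The conjugates of $v$ under $\langle g\rangle$ generate a finite $2$-subgroup $V_0$ of $V$. Since $g$ normalises $V_0$ and $x^g\in x^{V_0}$, the orbit $x^{V_0}$ is preserved by $g$. Its size is a power of $2$, whereas every cycle of $g$ has length $p$. This contradiction shows that the group $X$ of Section~\ref{sec:twists} does not exist, so $G$ is a B-group. \qed

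\begin{rem}
For the graph in Theorem~\ref{thm:dicyclic}, the analogue of $Z$ is the infinite group $\langle a^2,b^2\rangle$, so the finiteness on which Lemmas~\ref{lem:closure} and~\ref{lem:cell} rely is lost. We used that $p$ is odd in Lemma~\ref{lem:fourier} and in the last paragraph of the proof. Our argument does not decide whether the union of the generalised quaternion $2$-groups is a B-group.
\end{rem}

\end{document}
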